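\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}

\title[Generic non-equivalence of SCL]{Generic non-equivalence of SCL and the growth of stable mixed commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a closed orientable surface group of genus $\ell\ge2$. Maruyama, Matsushita and Mimura found a sequence in $[G,G']$ along which $\scl_{G,G'}/\scl_G$ diverges. We prove that this ratio diverges on a subset of density one, for every word metric. On random words of length $n$, the quantity $\scl_{G,G'}/n$ has a non-degenerate limit law, which we compute in closed form. The maximum of $\scl_{G,G'}$ on the standard ball of radius $n$ is $(\ell-1)n^2/(16\ell^2)+O(n)$. For every finitely generated $G$ with $G/N$ virtually nilpotent, either $\scl_G$ and $\scl_{G,N}$ are equivalent, or $\scl_{G,N}$ has maximal order $n^d$ and typical order $n^{d/2}$ for an integer $d\ge2$. For metabelian quotients, non-equivalence can be invisible to random words.
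\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equivalence problem}
Let $N$ be a normal subgroup of a group $G$. The elements $[g,x]=gxg^{-1}x^{-1}$ with $g\in G$ and $x\in N$ generate the subgroup $[G,N]$, and $\cl_{G,N}$ denotes the associated word length. The \emph{stable mixed commutator length} is $\scl_{G,N}(x)=\lim_k\cl_{G,N}(x^k)/k$. The case $N=G$ gives $\cl_G$ and $\scl_G$ on $G'=[G,G]$. We have $\scl_G\le\scl_{G,N}$ on $[G,N]$, and the two functions are called \emph{equivalent} if $\scl_{G,N}\le C\scl_G$ there for some constant $C$.

Kawasaki and Kimura \cite{KK} found the first non-equivalent pair. The first finitely generated examples are due to Maruyama, Matsushita and Mimura \cite{MMM}, whose main theorem is the non-equivalence for
\[
 G=G_\ell=\langle a_1,b_1,\dots,a_\ell,b_\ell\mid[a_1,b_1]\cdots[a_\ell,b_\ell]\rangle,\qquad N=G',\qquad \ell\ge2 .
\]
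Kawasaki, Kimura, Maruyama, Matsushita and Mimura have since shown that equivalence holds exactly when the space $\W(G,N)$ of non-extendable quasimorphisms vanishes \cite{K1,K3}. For finitely generated $G$ and nilpotent $G/N$, they also showed that the difference between the two functions is described by a coarse kernel isomorphic to $\ZZ^{\dim\W(G,N)}$ \cite{K2,K4}.

These results rest on specially constructed sequences. For $G_\ell$, the explicit sequences in \cite{MMM,K4} have bounded $\scl_G$, and their $\scl_{G,G'}$ is linear in the word length. We study how large the discrepancy can be, and how many elements exhibit it. The point of comparison is the work of Calegari and Maher \cite{CM} on ordinary scl. In a finitely generated group $\scl_G$ is at most linear in the word length, and in a non-elementary hyperbolic group it has order $n/\log n$ on typical elements of length $n$.

\subsection{Results for surface groups}
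For a group $G$ with a finite generating set $S$, we write $|x|$ for the word length and put
\[
 L_{G,N}(n)=\max\{\scl_{G,N}(x)\mid x\in[G,N],\ |x|\le n\}.
\]
For even $n$, a \emph{random element $x_n$ of $[G,N]$} is a product of $n$ independent uniform letters from $S\sqcup S^{-1}$, conditioned to lie in $[G,N]$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. Unless stated otherwise, $G_\ell$ carries the generators $a_i,b_i$.

\begin{theorem}[optimal rate]\label{thm:rate}
Let $G=G_\ell$ with $\ell\ge2$. For every integer $k\ge2\ell-1$,
\begin{equation}\label{eq:exact}
 \scl_{G,G'}\bigl([a_1^k,b_1^k]\cdots[a_\ell^k,b_\ell^k]\bigr)=(\ell-1)(k^2-1)-\tfrac12 .
\end{equation}
These elements are asymptotically extremal:
\[
 L_{G,G'}(n)=\frac{\ell-1}{16\ell^2}\,n^2+O(n).
\]
\end{theorem}

The elements in \eqref{eq:exact} have $\cl_G\le\ell$. Since $G_\ell$ is residually free, $\scl_G\ge1/2$ on non-trivial elements (see \cite[Chapter 4]{Cal}). Hence the largest ratio $\scl_{G,G'}/\scl_G$ in the ball of radius $n$ has order exactly $n^2$. The next theorem says that almost every element witnesses the non-equivalence.

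\begin{theorem}[generic non-equivalence]\label{thm:ball}
Let $G=G_\ell$ with $\ell\ge2$, and let $B_n$ be the ball of radius $n$ for an arbitrary finite generating set. There is $C>0$ such that, for all $n\ge2$ and $\varepsilon>0$, the inequalities
\[
 \scl_{G,G'}(x)>\varepsilon n\qquad\text{and}\qquad\scl_G(x)\le\frac{Cn}{\log n}
\]
hold for all but a proportion $C(\varepsilon+1/\log n)$ of the elements of $B_n\cap[G,G']$. In particular, uniformly in $K\ge1$,
\[
 \frac{\#\{x\in B_n\cap[G,G']\mid\scl_{G,G'}(x)\le K\scl_G(x)\}}{\#(B_n\cap[G,G'])}=O\Bigl(\frac K{\log n}\Bigr).
\]
\end{theorem}

For random words we determine the asymptotic distribution.

\begin{theorem}[limit law]\label{thm:law}
Let $G=G_\ell$ with $\ell\ge2$, and let $x_n$ be a random element of $[G,G']$. Then
\[
 \frac{2\pi\ell}{\ell-1}\cdot\frac{\scl_{G,G'}(x_n)}n
\]
converges in distribution to the probability measure on $(0,\infty)$ whose density is proportional to
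\[
 \Bigl(\frac{\tanh t}{t}\Bigr)^{\ell(\ell-1)/2}\frac1{(\cosh t)^{\ell(\ell+1)}} .
\]
\end{theorem}

Under the same conditioning $\scl_G(x_n)$ has order $n/\log n$ (Corollary~\ref{cor:walk}), so the typical ratio has order $\log n$.

\subsection{Results for general pairs}

\begin{theorem}[growth dichotomy]\label{thm:general}
Let $G$ be finitely generated and let $G/N$ be amenable.
\begin{enumerate}[$(1)$]
\item If $\scl_G$ and $\scl_{G,N}$ are equivalent, then $L_{G,N}(n)=O(n)$. Otherwise $L_{G,N}(n)/n\to\infty$.
\item Suppose that they are not equivalent and that $G/N$ is virtually nilpotent. Then there are an integer $d\ge2$ and constants $c,C>0$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item For large $n$ we have $cn^d\le L_{G,N}(n)\le Cn^d$. The lower bound is realized by elements with $\cl_G\le C$.
\item Let $x_n$ be a random element of $[G,N]$. Then $\scl_G(x_n)\le Cn/\log n$ with high probability. For every $\varepsilon>0$ there is $K>1$ such that, for all large even $n$,
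\[
 \PP\bigl(K^{-1}n^{d/2}\le\scl_{G,N}(x_n)\le Kn^{d/2}\bigr)\ge1-\varepsilon .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Every integer $d\ge2$ occurs for a normal subgroup of $G_\ell$ (Subsection~\ref{subsec:exponents}). One might expect that non-equivalence is generic for every pair with $G$ finitely generated. This is false, even for surface groups.

\begin{theorem}[non-generic non-equivalence]\label{thm:counter}
For $\ell\ge2$, the group $G=G_\ell$ has a normal subgroup $N$ with metabelian quotient such that $\scl_G$ and $\scl_{G,N}$ are not equivalent, but for some $C$ a random element $x_n$ of $[G,N]$ satisfies $\scl_{G,N}(x_n)\le C\scl_G(x_n)$ with high probability.
\end{theorem}

\subsection{Outline of the proofs}
A word that represents an element of $[G,N]$ determines a central element in an extension of $G/N$. For $(G_\ell,G_\ell')$, this element records the signed area enclosed by the word in $\ZZ^{2\ell}$. In Section~\ref{sec:aux} we show that $\scl_{G,N}$ equals a seminorm of the central element up to an error term. The error is $O(n)$ on all words of length $n$, and $O(n/\log n)$ on all but very few of them. The seminorm is built from the decomposition of invariant quasimorphisms that defines the \emph{core} in \cite{K4}.

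Section~\ref{sec:general} combines this with heat kernel bounds to prove Theorem~\ref{thm:general}. In Section~\ref{sec:surface}, a finite cover of the surface shows that the Fuchsian quasimorphism of \cite{MMM} is extremal for the elements in \eqref{eq:exact}. This identifies the seminorm, and Theorem~\ref{thm:law} reduces to a computation with L\'evy areas. Sections~\ref{sec:ball} and~\ref{sec:counter} prove Theorems~\ref{thm:ball} and~\ref{thm:counter}. Section~\ref{sec:remarks} includes consequences for the hyperbolic mapping tori of \cite{MMM}.

\section{Preliminaries}
The letters $c,C$ denote positive constants that may change from line to line. They may depend on the groups, generating sets and Markov chains under discussion. We write $\gamma_j(\cdot)$ for the lower central series.

\subsection{Invariant quasimorphisms}
Let $\QQQ(G)$ be the space of homogeneous quasimorphisms on $G$, with defect $D(\phi)=\sup_{g,h}|\phi(gh)-\phi(g)-\phi(h)|$. Let $\QQQ(N)^G$ and $\HHH^1(N)^G$ consist of the homogeneous quasimorphisms and the homomorphisms $N\to\RR$ that are invariant under conjugation by $G$. Set
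\[
 \W(G,N)=\QQQ(N)^G/\bigl(\HHH^1(N)^G+\QQQ(G)|_N\bigr).
\]
The Bavard duality theorem (\cite{Bav} for $N=G$, and \cite{KKMM} in general) states that
\begin{equation}\label{eq:Bavard}
 \scl_{G,N}(x)=\tfrac12\sup\{|\mu(x)|\mid\mu\in\QQQ(N)^G,\ D(\mu)\le1\}\qquad(x\in[G,N]).
\end{equation}

\begin{theorem}[{\cite[Theorems 1.10 and 2.1]{K1}}]\label{thm:W}
If $\W(G,N)=0$, then $\scl_G$ and $\scl_{G,N}$ are equivalent. If $F$ is free and $F/M$ is amenable, then $\W(F,M)=0$. Moreover, $\scl_{F,F'}=\scl_F$ on $[F,F']$.
\end{theorem}

We also use the following standard facts \cite{Cal,Mon}. Every $\phi\in\QQQ(G)$ satisfies $|\phi([g,h])|\le D(\phi)$, and its class in $\HHH^2_b(G;\RR)$ satisfies $\|[\delta\phi]\|\le D(\phi)\le2\|[\delta\phi]\|$. If $\phi$ vanishes on a normal subgroup, then it descends to the quotient. Restriction in bounded cohomology to a normal subgroup with amenable quotient is isometric. Finally, a product of $g\ge1$ commutators has $\scl\le g-\frac12$.

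\subsection{Groups of polynomial growth}
Let $\Lambda$ be a finitely generated torsion-free nilpotent group. Write its real Malcev algebra as $\bigoplus_jV_j$, where $\bigoplus_{i\ge j}V_i$ is the $j$-th term of the lower central series. Then \cite{Gui}
\begin{equation}\label{eq:box}
 1+|g|\asymp1+\max_j\|(\log g)_j\|^{1/j}\qquad(g\in\Lambda).
\end{equation}

Now let $\Lambda$ be any finitely generated group with polynomial growth of degree $\Delta\ge1$. Let $p$ be a symmetric probability measure whose support is finite, generates $\Lambda$ and contains $1$. Hebisch and Saloff-Coste \cite[Theorem 5.1]{HS} proved that
\begin{align}
 p^{*n}(g)&\le Cn^{-\Delta/2}e^{-c|g|^2/n},\label{eq:upper}\\
 p^{*n}(g)&\ge cn^{-\Delta/2}\quad\text{if }|g|\le c\sqrt n,\label{eq:lower}\\
 |p^{*n}(gh)-p^{*n}(g)|&\le C|h|\,n^{-(\Delta+1)/2}.\label{eq:gradient}
\end{align}
For a finite generating set $T$ of $\Lambda$ and finitely supported functions $u$, we also have the Nash inequality \cite{VSC}
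\begin{equation}\label{eq:Nash}
 \|u\|_2^{2+4/\Delta}\le C\|u\|_1^{4/\Delta}\sum_{t\in T}\|u*\delta_t-u\|_2^2 .
\end{equation}

\subsection{Markov chains}
By a \emph{mixing chain} we mean a stationary, irreducible and aperiodic Markov chain $(Y_i)$ on a finite set. Its correlations decay exponentially. Suppose that a function $f(y_1,\dots,y_m)$ changes by at most $C$ when one argument is changed. McDiarmid's inequality for Markov chains \cite{Pau} gives, for $f=f(Y_1,\dots,Y_m)$,
\begin{equation}\label{eq:McD}
 \PP(|f-\EE f|\ge t)\le2e^{-ct^2/m}.
\end{equation}

\section{The auxiliary estimates}\label{sec:aux}
The following notation is used in the rest of the paper. The group $G$ is generated by a finite set $S$, and $G/N$ is amenable. Let $F$ be the free group on $S$ and $q\colon F\to G$ the projection. Put
\[
 R=\Ker q,\qquad M=q^{-1}(N),\qquad E=F/[F,M].
\]
We write $\ov w$ for the image of $w\in F$ in $E$, and $Z$ for the image of $R$. The image of $M$, and hence $Z$, is central in $E$. Since $q([F,M])=[G,N]$, we have $E/Z=G/[G,N]$. Thus $q(w)\in[G,N]$ if and only if $\ov w\in Z$.

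Let $\cP$ be the set of $\phi\in\QQQ(F)$ with $D(\phi)\le1$ and $|\phi(s)|\le1$ for all $s\in S$. Define
\[
 \sigma(w)=\sup_{\phi\in\cP}|\phi(w)|,\qquad\sigma_G(w)=\sup_{\phi\in\cP\cap q^*\QQQ(G)}|\phi(w)| .
\]
Then $\sigma_G(w)\le\sigma(w)\le2|w|$. If $w$ is a product of $k\ge1$ commutators, then $\sigma(w)\le2k-1$.

\begin{lemma}\label{lem:sclG}
If $q(w)\in G'$, then $\frac12\sigma_G(w)\le\scl_G(q(w))\le C\sigma_G(w)$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:Bavard}. For the second, let $\phi\in\QQQ(G)$ have defect at most $1$, and let $f\colon F\to\RR$ be the homomorphism that agrees with $q^*\phi$ on $S$. Then $|f(r)|\le|r|$ for $r\in R$. Finitely many such $r$ span the same subspace of $\HHH_1(F;\RR)$ as $R$. So $f$ is at uniformly bounded distance from a homomorphism that kills $R$. Subtracting this homomorphism from $\phi$ does not change its values on $G'$, and gives $q^*\phi\in C\cP$. Now apply \eqref{eq:Bavard}.
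\end{proof}

\begin{proposition}[comparison with a seminorm]\label{prop:comparison}
There is a seminorm $\nu$ on $Z\otimes\RR$ such that
\begin{equation}\label{eq:comparison}
 |\scl_{G,N}(q(w))-\nu(\ov w)|\le\sigma(w)\qquad\text{whenever }\ov w\in Z .
\end{equation}
If $\scl_G$ and $\scl_{G,N}$ are not equivalent, then $\nu$ does not vanish identically on $Z\cap E'$, and $\nu(z)/|z|$ is unbounded on $Z\setminus\{1\}$. Here $|z|$ is the word length in $E$.
\end{proposition}

\begin{proof}
Let $\mu\in\QQQ(N)^G$ have defect at most $1$. By Theorem~\ref{thm:W},
\[
 q^*\mu=\phi_\mu|_M+h_\mu,\qquad\phi_\mu\in\QQQ(F),\quad h_\mu\in\HHH^1(M)^F .
\]
We move a homomorphism of $F$ from one summand to the other so that $\phi_\mu$ vanishes on $S$. Since $F/M$ is amenable,
\[
 D(\phi_\mu)\le2\|[\delta\phi_\mu]\|=2\|[\delta(q^*\mu)]\|\le2D(\mu).
\]
Thus $\phi_\mu/2\in\cP$. Applied to $\mu=0$, the same estimate shows that the normalized decomposition is unique.

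The homomorphism $h_\mu$ factors through $M/[F,M]$. For $r\in R$ we have $|h_\mu(r)|=|\phi_\mu(r)|\le2|r|$. Hence
\[
 \nu(z)=\tfrac12\sup_{D(\mu)\le1}|h_\mu(z)|
\]
is a finite seminorm on $Z\otimes\RR$, and \eqref{eq:comparison} follows from \eqref{eq:Bavard}.

Suppose that $h_\mu|_Z$ extends to a homomorphism $f\colon E\to\RR$. Then $\phi_\mu+f$ and $h_\mu-f$ vanish on $R$. They descend to $G$ and $N$ respectively, so $\mu$ is zero in $\W(G,N)$. In the non-equivalent case, Theorem~\ref{thm:W} therefore provides a $\mu$ such that $h=h_\mu|_Z$ does not extend to $E$. Since $\RR$ is divisible, $h$ is non-zero on $Z\cap E'$.

It remains to exclude a bound $|h(z)|\le C|z|$ on $Z$. We use a standard averaging argument. Given such a bound, the function
\[
 u(g)=\inf_{z\in Z}\bigl(h(z)+C|z^{-1}g|\bigr)
\]
is finite on $E$. It satisfies $u(gz)=u(g)+h(z)$ for $z\in Z$, and $|u(yg)-u(y)|\le C|g|$ for $y,g\in E$. The group $E$ is amenable. Let $f(g)$ be the value of a right-invariant mean on the function $y\mapsto u(yg)-u(y)$. Then $f$ is a homomorphism extending $h$, a contradiction.
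\end{proof}

The next lemma is a dual form of the subword matching argument of \cite{CM}. Let $(Y_i)$ be a mixing chain whose states $y$ carry labels $w(y)\in F$. Put $W_m=w(Y_1)\cdots w(Y_m)$. For $\phi\in\QQQ(F)$, the numbers $e_m=\EE\phi(W_m)$ satisfy $|e_{m+k}-e_m-e_k|\le D(\phi)$. Hence $\kappa(\phi)=\lim e_m/m$ exists, and $|e_m-m\kappa(\phi)|\le D(\phi)$.

\begin{lemma}\label{lem:concentration}
For large $m$, outside an event of probability at most $2e^{-cm/\log^2m}$,
\begin{equation}\label{eq:concentration}
 \sup_{\phi\in\cP}|\phi(W_m)-m\kappa(\phi)|\le\frac{Cm}{\log m}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $k\asymp\log m$ so that there are at most $m^{1/4}$ sequences of $k$ states. Cut $(Y_1,\dots,Y_m)$ into $\lfloor m/k\rfloor$ blocks of length $k$ and a remainder. Let $n_u$ be the number of blocks equal to $u$, and let $w(u)$ be the product of the labels of $u$. Uniformly in $\phi\in\cP$,
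\begin{gather*}
 \phi(W_m)=\sum_un_u\,\phi(w(u))+O(m/k),\\
 \sum_u(\EE n_u)\,\phi(w(u))=\lfloor m/k\rfloor e_k=m\kappa(\phi)+O(m/k).
\end{gather*}
We have $\phi(w(u))=O(k)$, and exponential mixing gives $\operatorname{Var}(n_u)=O(m)$. So the left side of \eqref{eq:concentration} has expectation $O(m/k+km^{3/4})=O(m/\log m)$. It changes by a bounded amount when one $Y_i$ is changed, and \eqref{eq:McD} applies.
\end{proof}

From now on, $w_n\in F$ denotes the unconditioned product of $n$ independent uniform letters, with $n$ even.

\begin{corollary}\label{cor:walk}
Outside an event of probability $O(e^{-cn/\log^2n})$, we have $\sigma(w_n)\le Cn/\log n$. If $G=G_\ell$, we may also require $\sigma_G(w_n)\ge cn/\log n$.
\end{corollary}

\begin{proof}
Since $w_n$ and $w_n^{-1}$ have the same law, $\kappa=0$ in Lemma~\ref{lem:concentration}. This gives the first claim.

Let $G=G_\ell$. The event $q(w_n)\in G'$ has probability at least $cn^{-\ell}$. Conditioned on it, $\scl_G(q(w_n))\ge cn/\log n$ with high probability, by the Hyperbolic Lower Bound Theorem of \cite{CM}. By Lemma~\ref{lem:sclG}, the inequality $\sigma_G(w_n)\ge cn/\log n$ thus has probability at least $cn^{-\ell}$. The function $\sigma_G(w_n)$ satisfies \eqref{eq:McD}, which forces its mean to be at least a constant multiple of $n/\log n$. A second application of \eqref{eq:McD} finishes the proof.
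\end{proof}

These bounds still hold with high probability after conditioning on any event of probability at least $e^{-\sqrt n}$.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{lemma}\label{lem:commutators}
Let $\Lambda$ be a finitely generated torsion-free nilpotent group. Every $g\in\Lambda'$ is a product of at most $C$ commutators of elements of length at most $C|g|$.
\end{lemma}

\begin{proof}
We treat $g\in\gamma_j(\Lambda)$ by descending induction on $j\ge2$. Assume $g\ne1$ and put $n=|g|+1$. By \eqref{eq:box}, the image of $g$ in $\gamma_j(\Lambda)/\gamma_{j+1}(\Lambda)$ is an integer combination, with coefficients $O(n^j)$, of the iterated commutators $[s_1,\dots,s_j]$ of generators. Each coefficient is a sum of $j$ numbers $bn^i$ with $b=O(n)$ and $0\le i<j$. By multilinearity, $bn^i[s_1,\dots,s_j]$ is represented by
\[
 [s_1^b,s_2^n,\dots,s_{i+1}^n,s_{i+2},\dots,s_j],
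\]
a single commutator of elements of length $O(n)$. After dividing $g$ by boundedly many such commutators, we obtain an element of $\gamma_{j+1}(\Lambda)$ of length $O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(1) In the equivalent case, apply Lemma~\ref{lem:sclG}. In the other case, for every $K>2$ Proposition~\ref{prop:comparison} gives a word $w\ne1$ with $\ov w\in Z$ and $\nu(\ov w)\ge K|w|$. Then $\scl_{G,N}(q(w))\ge(K-2)|w|$. The powers of $q(w)$ show that $\liminf L_{G,N}(n)/n\ge K-2$.

(2) The group $E$ is now virtually nilpotent. Let $E^+$ be its index two subgroup consisting of the words of even length. Choose a torsion-free nilpotent subgroup $E_1\le E^+$ that is normal and of finite index in $E$.

The group $Z_1=Z\cap E_1$ is free abelian of finite rank. The lower central series of the Malcev algebra of $E_1$ induces a filtration of $Z_1$ by direct summands. Choose a basis $z_1,\dots,z_k$ adapted to this filtration, and let $d_i$ be the largest $j$ such that $z_i$ lies in its $j$-th term. By \eqref{eq:box},
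\begin{equation}\label{eq:Zbox}
 1+|t\,z_1^{m_1}\cdots z_k^{m_k}|\asymp1+\max_i|m_i|^{1/d_i},
\end{equation}
where $t$ ranges over a fixed set of representatives of $Z/Z_1$. Put
\[
 d=\max\{d_i\mid\nu(z_i)>0\},
\]
and number the basis so that $d_1=d$ and $\nu(z_1)>0$.

We check that $d$ is defined and at least $2$. By Proposition~\ref{prop:comparison}, some $z\in Z_1\cap E'$ has $\nu(z)>0$. For a homomorphism $f\colon E_1\to\RR$, the transfer of $f$ to $E$ takes the value $[E:E_1]f(z)$ at the central element $z$. Since $z\in E'$, we get $f(z)=0$. Thus $z$ involves only the $z_i$ with $d_i\ge2$.

(a) By \eqref{eq:Zbox}, we have $\nu(z)\le C(1+|z|)^d$ on $Z$. The upper bound follows from \eqref{eq:comparison}. For the lower bound, let $z$ be a positive power of $z_1$ that lies in $E_1'$. Then $|z^{m^d}|=O(m)$. By Lemma~\ref{lem:commutators}, $z^{m^d}=\ov w$ for a word $w$ of length $O(m)$ that is a product of boundedly many commutators. Hence $\sigma(w)$ and $\cl_G(q(w))$ are bounded, and $\scl_{G,N}(q(w))=m^d\nu(z)+O(1)$.

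(b) Let $\Delta$ be the growth degree of $E$, and put $\Delta_0=\sum d_i$. By \eqref{eq:Zbox}, the ball of radius $\rho\ge1$ contains $\asymp\rho^{\Delta_0}$ elements of $Z$, and likewise of $Z_1$. We apply \eqref{eq:upper} and \eqref{eq:lower} to the law of $\ov w_2$ on $E^+$. For integers $J\ge1$ this gives
\begin{gather}
 \PP(\ov w_n\in Z)\ge cn^{(\Delta_0-\Delta)/2},\label{eq:return}\\
 \PP\bigl(|\ov w_n|>J\sqrt n\bigm|\ov w_n\in Z\bigr)\le C\sum_{j\ge J}j^{\Delta_0}e^{-cj^2}.\label{eq:tail}
\end{gather}
In particular, $\nu(\ov w_n)/n^{d/2}$ is tight under the conditioning.

Next we count the $z\in Z$ with $|z|\le J\sqrt n$ and $\nu(z)\le\eta n^{d/2}$. There are at most $C_Jn^{(\Delta_0-d)/2}$ choices of $t,m_2,\dots,m_k$. For each choice, any two admissible values of $m_1$ differ by at most $2\eta n^{d/2}/\nu(z_1)$. By \eqref{eq:upper} and \eqref{eq:return}, these elements have total conditional probability at most $C_J(\eta+n^{-d/2})$. Choosing first $J$ large and then $\eta$ small, we obtain the required two-sided estimate for $\nu(\ov w_n)$.

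By \eqref{eq:return} and Corollary~\ref{cor:walk}, we have $\sigma(w_n)\le Cn/\log n=o(n^{d/2})$ with high conditional probability. Lemma~\ref{lem:sclG} and \eqref{eq:comparison} complete the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:law}}\label{sec:surface}
From now on $G=G_\ell$ and $S=\{a_1,b_1,\dots,a_\ell,b_\ell\}$. Put $r=[a_1,b_1]\cdots[a_\ell,b_\ell]\in F$. For every $N$, the group $Z$ is generated by $\ov r$.

\subsection{The Fuchsian quasimorphism}
We restate the construction of \cite{MMM} on the free group. Lift a Fuchsian action of $G$ on $\RR/\ZZ$ to an action of $F$ on $\RR$. Then $r$ acts as the translation by $\pm(2\ell-2)$. Let $\phi_0\in\QQQ(F)$ be the translation number of this action, with the sign chosen so that $\phi_0(r)=2\ell-2$. It has defect at most $1$.

Suppose that $h\in\HHH^1(M)^F$ satisfies $h(r)=1$. For $r'\in R$ and $w\in F$, we then have $\phi_0(wr')=\phi_0(w)+(2\ell-2)h(r')$. Therefore
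\begin{equation}\label{eq:mu}
 \mu(q(w))=\phi_0(w)-(2\ell-2)h(w)\qquad(w\in M)
\end{equation}
defines $\mu\in\QQQ(N)^G$ with $D(\mu)\le1$. In particular, $\scl_{G,N}\ge|\mu|/2$ on $[G,N]$, and $\nu(\ov r)\ge\ell-1$.

In this section and the next, $N=G'$. Then $M=F'$ and $E=F/\gamma_3(F)$. Let $V=\HHH_1(G;\RR)$, with orthonormal basis $S$. The group $E$ is a lattice in the Lie group
\begin{equation}\label{eq:Carnot}
 V\oplus\textstyle\bigwedge^2V,\qquad(u,B)(u',B')=(u+u',\,B+B'+\frac12u\wedge u').
\end{equation}
Its growth degree is $\Delta=4\ell^2$, and $\ov r=(0,\omega)$ with $\omega=\sum a_i\wedge b_i$. We take $h(w)$ to be the coefficient of $a_1\wedge b_1$ in $\ov w$. This is the signed area of the projection of $w$ to the $(a_1,b_1)$-plane. If $q(w)\in[G,G']$, then $\ov w=\ov r^{\,h(w)}$.

\subsection{Exact values and maximal growth}
The proof of \eqref{eq:exact} follows Calegari's principle that rotation quasimorphisms are extremal on boundaries of immersed surfaces \cite{Faces}.

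\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $w=\prod_i[a_i^k,b_i^k]\in F$ and $x=q(w)$. Then $\ov w=\ov r^{\,k^2}$, so $x\in[G,G']$. Since $|\phi_0(w)|\le2\ell-1$, equation \eqref{eq:mu} gives
\[
 \scl_{G,G'}(x)\ge\tfrac12|\mu(x)|\ge(\ell-1)(k^2-1)-\tfrac12 .
\]

For the reverse inequality, take a set $\Omega$ of $k^2$ points with a base point $o$. For each $i\le\ell$ choose a bijection $(\ZZ/k)^2\to\Omega$ sending $0$ to $o$. Let $\Omega_i$ be the image of the $2k-2$ non-zero points on the two coordinate axes. Since $k\ge2\ell-1$, we have $\ell(2k-2)\le k^2-1$. So the bijections can be chosen to make the $\Omega_i$ pairwise disjoint. Let $a_i$ and $b_i$ act on $\Omega$ as the two unit translations in the $i$-th coordinate system. These two permutations commute, so we obtain a transitive action of $G$. It defines a connected cover $\Sigma'\to\Sigma$ of degree $k^2$, where $\Sigma$ is the surface of genus $\ell$.

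The lifts $\alpha_i,\beta_i$ of $a_i^k,b_i^k$ at $o$ are simple loops that meet only at $o$. Their cyclic order at $o$ is that of the loops $a_i,b_i$ in $\Sigma$. A regular neighborhood of their union therefore has genus $\ell$ and a single boundary component, which represents $\prod[\alpha_i,\beta_i]$. The surface $\Sigma'$ has genus $k^2(\ell-1)+1$, so the complement of this neighborhood has genus $g=(\ell-1)(k^2-1)$. Thus $\pi_1(\Sigma')$ has a surface presentation with relation
\[
 \prod_{i=1}^\ell[\alpha_i,\beta_i]=\prod_{j=1}^g[u_j,v_j].
\]
Lifting $u_j,v_j\in G$ to $F$, we obtain a product $w'$ of $g$ commutators with $q(w')=x$.

The class of $ww'^{-1}$ in $\bigwedge^2\ZZ^{2\ell}=\HHH_2(\ZZ^{2\ell})$ is the image of the fundamental class of $\Sigma'$, oriented so that $\alpha_1\cdot\beta_1=1$. This is the orientation lifted from $\Sigma$, so the class is $k^2\omega$. The class of $w$ is also $k^2\omega$, and hence $w'\in[F,F']$. By Theorem~\ref{thm:W},
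\[
 \scl_{G,G'}(x)\le\scl_{F,F'}(w')=\scl_F(w')\le g-\tfrac12 .
\]
This proves \eqref{eq:exact}. Letting $k\to\infty$ in \eqref{eq:comparison} gives $\nu(\ov r)=\ell-1$. Consequently, for every word $w$ with $q(w)\in[G,G']$,
\begin{equation}\label{eq:area}
 \bigl|\scl_{G,G'}(q(w))-(\ell-1)|h(w)|\bigr|\le\sigma(w).
\end{equation}

Suppose that such a word has length at most $n$. For each $i$, its projection to the $(a_i,b_i)$-plane is a closed lattice path with signed area $h(w)$. One of these paths has length at most $n/\ell$. A closed lattice path with $s$ horizontal and $t$ vertical steps stays within distance $s/4$ of a vertical line. So its signed area is at most $st/4\le(s+t)^2/16$ in absolute value. Hence $|h(w)|\le n^2/(16\ell^2)$, and \eqref{eq:area} gives the upper bound on $L_{G,G'}(n)$. The lower bound is \eqref{eq:exact} with $k=\lfloor n/(4\ell)\rfloor$.
\end{proof}

\subsection{The limit law}
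Let $\beta$ be a standard Brownian motion in $V$, and let $H$ be the density of $(\beta_1,\frac12\int_0^1\beta\wedge d\beta)$ on the group \eqref{eq:Carnot}. It is smooth \cite{Gav}. Dela Cruz and Oberhauser \cite{DO} give a determinantal formula for the marginal law of the area matrix. We need a similar formula on the slice $\beta_1=0$.

\begin{lemma}\label{lem:density}
There is $c>0$ such that, for all real $y\neq0$,
\[
 H(0,y\omega)=c\,\Bigl(\frac{\tanh\pi y}{y}\Bigr)^{\ell(\ell-1)/2}(\cosh\pi y)^{-\ell(\ell+1)} .
\]
\end{lemma}

\begin{proof}
Identify $\bigwedge^2V$ with $\mathfrak{so}(2\ell)$. The elements $B(\mathbf y)=\sum y_j\,a_j\wedge b_j$ form a Cartan subalgebra, and the product of the positive roots is $P(\mathbf y)=\prod_{j<k}(y_k^2-y_j^2)$. We write $\doteq$ for equality up to a non-zero constant factor.

By the L\'evy--Gaveau formula \cite{Gav}, the Fourier transform of $H(0,\cdot)$ is the invariant function whose value at $B(\boldsymbol\lambda)$ is a constant times
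\[
 \prod_{j=1}^\ell\frac{\lambda_j/2}{\sinh(\lambda_j/2)} .
\]
Each factor is the Fourier transform of $\frac\pi2f$, where $f(y)=(\cosh\pi y)^{-2}$. Harish-Chandra's formula \cite{HC} says that restricting an invariant function to the Cartan subalgebra and multiplying it by $P$ commutes with the Fourier transform, up to a constant. Therefore
\[
 P(\mathbf y)H(0,B(\mathbf y))\doteq P(\partial)\prod_jf(y_j)=\det\bigl(f^{(2k-2)}(y_j)\bigr)_{1\le j,k\le\ell}.
\]
We have $(f^k)''=\pi^2\bigl(4k^2f^k-(4k^2+2k)f^{k+1}\bigr)$. So $f^{(2k-2)}$ is a polynomial in $f$ of degree exactly $k$ without constant term. Column operations reduce the determinant to a Vandermonde determinant, and
\[
 H(0,B(\mathbf y))\doteq\prod_jf(y_j)\prod_{j<k}\frac{f(y_k)-f(y_j)}{y_k^2-y_j^2}.
\]
Let all $y_j$ tend to $y$, and use $f'(y)=-2\pi f(y)\tanh\pi y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Let $p_n$ be the law of $\ov w_n$ on $E^+$. Put $T=n/(2\ell)$ and $\theta_T(u,B)=(u/\sqrt T,B/T)$. One step of the walk has covariance $(2\ell)^{-1}\mathrm{Id}$ in $V$. By the central limit theorem on nilpotent groups \cite{CR}, the law of $\theta_T(\ov w_n)$ converges to the measure with density $H$.

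Regard $T^{\Delta/2}p_n$ as a function on the lattice $\theta_T(E^+)$. By \eqref{eq:upper} and \eqref{eq:gradient}, these functions are uniformly bounded and uniformly Lipschitz for the Carnot--Carath\'eodory metric. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly. The central limit theorem identifies each limit as $vH$, where $v$ is the covolume of $E^+$. In particular,
\[
 T^{\Delta/2}p_n(\ov r^{\,k})-vH\bigl(0,\tfrac kT\omega\bigr)\longrightarrow0
\]
uniformly for bounded $k/T$. Moreover, $T^{\Delta/2}p_n(\ov r^{\,k})\le Ce^{-c|k|/T}$ by \eqref{eq:box} and \eqref{eq:upper}.

Hence, conditioned on $\ov w_n\in Z$, the variable $h(w_n)/T$ converges in distribution to a variable $Y$ with density proportional to $H(0,y\omega)$. The conditioning event has probability $\asymp n^{1-\Delta/2}$, so Corollary~\ref{cor:walk} shows that $\sigma(w_n)/n\to0$ in conditional probability. By \eqref{eq:area}, $\scl_{G,G'}(x_n)/n$ converges in distribution to $\frac{\ell-1}{2\ell}|Y|$. Lemma~\ref{lem:density} gives the density of $\pi|Y|$.
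\end{proof}

\section{Proof of Theorem \ref{thm:ball}}\label{sec:ball}
We keep $F,E,Z,h$ and $\mu$ from Section~\ref{sec:surface}. Lengths in $G$ now refer to the given generating set, and we fix a lift to $F$ of each generator and of its inverse.

We recall the geodesic automaton of Cannon; see \cite[Section 3]{CM}. It is a finite directed graph whose edges are labeled by generators and their inverses. The paths from its initial vertex reach all vertices, spell geodesic words, and represent each element of $G$ exactly once. By Coornaert's theorem, the sphere of radius $n$ has $\asymp\lambda^n$ elements, where $\lambda>1$ is the spectral radius of the graph.

Fix a strongly connected component with spectral radius $\lambda$, and let $p$ be its period. By the growth quasitightness theorem of Arzhantseva and Lysenok \cite{AL} (see also \cite[Section 4]{GMM}), there is a finite set $J\subset G$ such that every element of $G$ equals $bgb'$, with $b,b'\in J$ and $g$ read along a path in this component.

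Take as states the paths of length $p$ in the component that start in one fixed cyclic class. The measure of maximal entropy on their concatenations is a mixing chain $(Y_i)$, and every admissible sequence of $m$ states has probability $\asymp\lambda^{-pm}$. Label each state by the lift of the word that it spells. Define $W_m$ as in Section~\ref{sec:aux}. Then
\begin{equation}\label{eq:Parry}
 |q(W_m)|=pm,\qquad\PP(q(W_m)=g)\le C\lambda^{-pm}\quad(g\in G).
\end{equation}

After enlarging $J$, we can fix for every $x\in G$ an expression
\begin{equation}\label{eq:coding}
 x=b\,q(W_m)\,b',\qquad b,b'\in J,\qquad pm=|x|+O(1),
\end{equation}
where $W_m$ is evaluated on an admissible sequence, called the \emph{code} of $x$. For a set $\mathcal A$ of sequences of length $m$,
\begin{equation}\label{eq:transfer}
 \#\{x\in G\mid\text{the code of $x$ lies in }\mathcal A\}\le C\lambda^{pm}\,\PP(\mathcal A).
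\end{equation}
Call $x$ \emph{exceptional} if its code violates \eqref{eq:concentration}. The sphere of radius $n$ contains $O(\lambda^ne^{-cn/\log^2n})$ exceptional elements.

\begin{lemma}\label{lem:drift}
We have $\kappa(q^*\phi)=0$ for all $\phi\in\QQQ(G)$. Every non-exceptional $x\in G'$ of large length $n$ satisfies $\scl_G(x)\le Cn/\log n$.
\end{lemma}

\begin{proof}
A non-exceptional $x$ of length $n$ satisfies $\phi(x)=\kappa(q^*\phi)n/p+O(n/\log n)$. For large $n$, there is such an $x$ whose inverse is also non-exceptional. Since $\phi(x^{-1})=-\phi(x)$, we get $\kappa(q^*\phi)=0$. The second claim now follows from \eqref{eq:concentration} and Lemma~\ref{lem:sclG}.
\end{proof}

\begin{lemma}\label{lem:anti}
For all $g\in E$ and $m\ge1$, we have $\PP(\ov W_m=g)\le Cm^{-\Delta/2}$.
\end{lemma}

\begin{proof}
Fix a state $y$. A \emph{loop of length $k$} is a possible value of $(Y_1,\dots,Y_k)$ given $Y_0=Y_k=y$. For each $k$ for which such loops exist, let $U_k\subset V$ be spanned by the differences of their homology classes. Concatenation gives $U_k+U_{k'}\subset U_{k+k'}$. So we can fix $k$ such that $U_k$ contains every $U_{k'}$.

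We claim that $U_k=V$. Let $f\colon G\to\RR$ be a homomorphism that kills $U_k$. If $\alpha$ and $\beta$ are loops of lengths $i$ and $j$, then $\alpha^j$ and $\beta^i$ have equal length, so $f(\alpha)/i=f(\beta)/j$. Call this common value $a$. Every admissible sequence becomes a loop after adding boundedly many states at its ends. Hence $f(q(W_m))=am+O(1)$, and $a=0$ by Lemma~\ref{lem:drift}. By \eqref{eq:coding}, $f$ is bounded, so $f=0$.

Let $\xi$ be the law of $\ov W_k$ given $Y_0=Y_k=y$. Since $U_k=V$ and $E$ is nilpotent, the elements $st^{-1}$ with $s,t\in\operatorname{supp}\xi$ generate a subgroup of finite index. Let $u$ be a finitely supported probability measure on $E$. Apply \eqref{eq:Nash} on the left coset of this subgroup where $u$ has the largest $\ell^2$-norm. This gives
\[
 \|u\|_2^2-\|u*\xi\|_2^2=\tfrac12\sum_{s,t}\xi(s)\xi(t)\|u*\delta_s-u*\delta_t\|_2^2\ge c\|u\|_2^{2+4/\Delta}.
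\]
Convolution with any probability measure does not increase the $\ell^2$-norm. By iteration, a convolution of probability measures that contains $j$ factors $\xi$ has squared $\ell^2$-norm at most $Cj^{-\Delta/2}$. If it contains $2j$ such factors, then splitting it in two and applying the Cauchy--Schwarz inequality bounds its supremum by $Cj^{-\Delta/2}$.

Given $Y_0,Y_k,Y_{2k},\dots$, the law of $\ov W_m$ is a convolution of probability measures. By \eqref{eq:McD}, at least $cm$ of the factors equal $\xi$, outside an event of exponentially small probability.
\end{proof}

\begin{lemma}\label{lem:count}
We have $\#(B_n\cap[G,G'])\ge c\lambda^nn^{1-\Delta/2}$.
\end{lemma}

\begin{proof}
Let $v_i\in V$ be the homology class of $w(Y_i)$. It has mean zero by Lemma~\ref{lem:drift}. In the coordinates \eqref{eq:Carnot}, $\ov W_m=(u,B)$ with
\[
 u=\sum_iv_i,\qquad B=\tfrac12\sum_{i<j}v_i\wedge v_j+O(m).
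\]
For $i\le j\le k\le l$, mixing bounds the mean of a product of coordinates of $v_i,v_j$ by $Ce^{-c(j-i)}$. It bounds the mean of a product of coordinates of $v_i,v_j,v_k,v_l$ by $Ce^{-c\max(j-i,\,l-k)}$. Thus $\EE\|u\|^2=O(m)$ and $\EE\|B\|^2=O(m^2)$.

With probability at least $1/2$, therefore, $\ov W_m$ lies in a box $\|u\|\le C\sqrt m$, $\|B\|\le Cm$. Every coset of $Z$ that meets this box has at least $m$ points in a box of comparable size. So the box meets $O(m^{\Delta/2-1})$ cosets. By the Cauchy--Schwarz inequality, two independent copies of $\ov W_m$ agree modulo $Z$ with probability at least $cm^{1-\Delta/2}$. By \eqref{eq:Parry}, there are at least $c\lambda^{2pm}m^{1-\Delta/2}$ pairs $(g,g')$ of elements of length $pm$ with $gg'^{-1}\in[G,G']$.

The subgroup $[G,G']$ is non-elementary. Choose three of its elements with six distinct fixed points at infinity, and let $s_1,s_2,s_3$ be sufficiently high powers of them. There is a constant $C_0$, independent of the powers, with the following property. For any $g,g'$, the Gromov product $(g^{-1},s_i)_1$ exceeds $C_0$ for at most one $i$, and so does $(s_i^{-1},g'^{-1})_1$. For a remaining index $i$, hyperbolicity shows that $x=gs_ig'^{-1}$ has length $|g|+|g'|+O(1)$.

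For the pairs above, $x\in[G,G']$. Moreover, $g$ lies within bounded distance of the point at distance $pm$ from $1$ on a geodesic to $x$. So each $x$ comes from boundedly many pairs. Choose $m$ with $2pm=n-O(1)$ such that all these $x$ lie in $B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
We may assume that $n$ is large. By Lemma~\ref{lem:count}, the elements that are exceptional or lie in $B_{n/2}$ form a proportion $O(1/\log n)$ of $B_n\cap[G,G']$. We discard them. The others satisfy $\scl_G(x)\le Cn/\log n$ by Lemma~\ref{lem:drift}.

Consider a remaining $x$ with $|\mu(x)|\le2\varepsilon n$. Fix lifts of the elements of $J$, and lift \eqref{eq:coding} to $w=\tilde bW_m\tilde b'$. Then $\ov w=\ov r^{\,h(w)}$ and $\phi_0(w)=m\kappa(\phi_0)+O(n/\log n)$. By \eqref{eq:mu}, the integer $h(w)$ lies in an interval of length $O(\varepsilon n+n/\log n)$ whose center depends only on $m$. For given $m$, there are thus $O(\varepsilon n+n/\log n)$ possible values of $\ov W_m$.

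We apply Lemma~\ref{lem:anti} and \eqref{eq:transfer}, and sum over $n/2-C\le pm\le n+C$. The number of such $x$ is at most
\[
 C\lambda^nn^{1-\Delta/2}\Bigl(\varepsilon+\frac1{\log n}\Bigr).
\]
Since $\scl_{G,G'}\ge|\mu|/2$, Lemma~\ref{lem:count} gives the first assertion. The second follows with $\varepsilon=CK/\log n$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
Map $G$ onto the metabelian group $(\ZZ/2\wr\ZZ)\times\ZZ$ as follows. Send $a_1$ to the shift, $a_2$ to the lamp at $0$, $b_1$ to a generator of the second factor, and all other generators to $1$. Let $N$ be the kernel.

For a word $w$, let $t_j$ be the exponent sum of $a_1$ in its first $j$ letters. Put $\epsilon_j=\pm1$ if the $j$-th letter is $b_1^{\pm1}$, and $\epsilon_j=0$ otherwise. On $M$, the signed area $h(w)=\sum_j\epsilon_jt_j$ is an $F$-invariant homomorphism with $h(r)=1$.

Since $b_2,\dots,b_\ell\in M$, we have $\ov r=\ov{[a_1,b_1]}$. This element is central, so $\ov{[a_1^k,b_1^k]}=\ov r^{\,k^2}$. The single commutator $[a_1^k,b_1^k]$ therefore lies in $[G,N]$, and by \eqref{eq:mu} it has $\scl_{G,N}\ge(\ell-1)k^2-\frac12$. Hence $\scl_G$ and $\scl_{G,N}$ are not equivalent.

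Let $\mathcal E$ be the event that $w_n$ is trivial in $\Lambda=E/Z=G/[G,N]$. We show that
\begin{equation}\label{eq:counter}
 \PP(\mathcal E)\ge e^{-Cn^{1/3}},\qquad\PP\bigl(|h(w_n)|>n^{19/20}\bigm|\mathcal E\bigr)\to0 .
\end{equation}

\emph{Step 1: the probability of $\mathcal E$.}
In $\Lambda$, the $2\ell-3$ generators other than $a_1,b_1,a_2$ are central, and $a_1$ commutes with $b_1$. Put $e_i=a_1^ia_2a_1^{-i}$. The elements $e_i^2=a_2^2$, $[e_i,b_1]=[a_2,b_1]$ and $[e_i,e_j]=[e_0,e_{j-i}]$ are central. These commutators have order at most $2$, because $e_i^2$ is central. In particular, $b_1^2$ is central.

Collecting terms shows that the words of length at most $n$ with $\max_j|t_j|\le k$ represent at most $2^{4k+2}(2n+1)^{2\ell}$ elements of $\Lambda$. Take $k=\lceil n^{1/3}\rceil$. The lazy random walk $(t_j)$ stays in $[-k,k]$ for $n/2$ steps with probability at least $e^{-Cn/k^2}$. By symmetry, $\PP(\mathcal E)$ is the squared $\ell^2$-norm of the law of the walk on $\Lambda$ after $n/2$ steps. The Cauchy--Schwarz inequality gives the first part of \eqref{eq:counter}.

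\emph{Step 2: the range.}
Put $k=\lfloor n^{2/5}\rfloor$, and regard $w_n$ as the beginning of an infinite random word. Consider the first $k$ times at which $t_j$ takes a new value. Mark the letter following each such time if it belongs to $\{a_2^{\pm1},b_2^{\pm1}\}$. The number $X$ of marked letters is binomial with parameters $k$ and $1/\ell$.

Condition on everything except the choice between $a_2$ and $b_2$ at the marked letters. If $\max_{j\le n}|t_j|>k$, then these letters all occur in $w_n$, and the choices switch $X$ different lamps independently. So all lamps are off at time $n$ with probability at most $2^{-X}$. Hence
\[
 \PP\bigl(\mathcal E\text{ and }\max_{j\le n}|t_j|>k\bigr)\le\EE\,2^{-X}=\Bigl(1-\frac1{2\ell}\Bigr)^k .
\]
By Step 1, $\max_{j\le n}|t_j|\le n^{2/5}$ with high probability given $\mathcal E$.

\emph{Step 3: the area.}
Condition on $\mathcal E$ and on the whole word except the signs of its letters $b_1^{\pm1}$. Since $b_1^2$ is central of infinite order in $\Lambda$, these signs are uniform among the sequences with sum zero. If there are $m\ge2$ of them, then any two have correlation $-1/(m-1)$. So the conditional mean of $h(w_n)^2$ is at most $2\sum_{j\le n}t_j^2$. By Step 2, this is at most $2n^{9/5}$ with high probability. Chebyshev's inequality proves the second part of \eqref{eq:counter}.

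On $\mathcal E$ we have $\ov w_n=\ov r^{\,h(w_n)}$. We combine \eqref{eq:counter} with \eqref{eq:comparison}, Lemma~\ref{lem:sclG} and Corollary~\ref{cor:walk}. With high probability given $\mathcal E$,
\[
 \frac{cn}{\log n}\le\scl_G(x_n)\le\scl_{G,N}(x_n)\le\nu(\ov r)\,n^{19/20}+\frac{Cn}{\log n}.
\]
This proves Theorem~\ref{thm:counter}. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Hyperbolic mapping tori}
Let $G=G_\ell$, and let $G_\psi=G\rtimes_\psi\ZZ$ be the fundamental group of an orientable hyperbolic mapping torus. Put $N_\psi=G'$. The second non-equivalence theorem of \cite{MMM} concerns the pair $(G_\psi,N_\psi)$.

\begin{proposition}
Formula \eqref{eq:exact} and Theorems~\ref{thm:ball} and~\ref{thm:law} remain true when $\scl_{G,G'}$ and $\scl_G$ are replaced by $\scl_{G_\psi,N_\psi}$ and $\scl_{G_\psi}$, with balls and random words still taken in $G$. If $\psi$ has no eigenvalue of modulus one on $\HHH_1(G;\RR)$, then $L_{G_\psi,N_\psi}(n)\ge e^{cn}$ for large $n$, and this bound is realized by products of $\ell$ commutators.
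\end{proposition}

\begin{proof}
Let $\mu\in\QQQ(G')^G$ be as in Section~\ref{sec:surface}. By the explicit formula and Section 7 of \cite{MMM}, an element of $\QQQ(N_\psi)^{G_\psi}$ of defect at most $1$ agrees with $\pm\mu$ on $[G,G']$. On this subgroup we therefore have
\[
 \tfrac12|\mu|\le\scl_{G_\psi,N_\psi}\le\scl_{G,G'},\qquad\scl_{G_\psi}\le\scl_G .
\]
The lower bounds in \eqref{eq:exact} and Theorem~\ref{thm:ball} were proved for $\frac12|\mu|$. By \eqref{eq:mu} and \eqref{eq:area}, the values of $\frac12|\mu|$ and $\scl_{G,G'}$ at $q(w)$ differ by $O(\sigma(w))$. This proves the first assertion.

Under the hypothesis on the eigenvalues, every $v\in\ZZ^{2\ell}$ has length $O(\log(2+\|v\|))$ in $\ZZ^{2\ell}\rtimes_\psi\ZZ$. Indeed, let $v^+$ be the expanding component of $v$, and round $\psi^{-j}v^+$ to a nearest lattice point $v_j$. The differences $v_{j-1}-\psi v_j$ are bounded, and $v_j=0$ after logarithmically many steps. The contracting component is treated in the same way with $\psi^{-1}$.

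Thus for $k\ge2$ there are $u_i\in G$ with homology class $ka_i$ and with length $O(\log k)$ in $G_\psi$. The element $x=\prod_i[u_i,b_i]$ lifts to a product $w$ of $\ell$ commutators with $\ov w=\ov r^{\,k}$. So $x\in[G,G']$ and $\frac12|\mu(x)|\ge(\ell-1)k-\ell$.
\end{proof}

\subsection{All exponents occur}\label{subsec:exponents}
Fix $d\ge2$, and let $\Lambda$ be the free nilpotent group of class $d$ on two generators. Let $u=[a_1,[a_1,\dots,[a_1,a_2]\cdots]]\in F$ have weight $d-1$, with $u=a_2$ if $d=2$. Define $\theta\colon F\to\Lambda$ by sending $a_1,a_2$ to the two generators, $b_1$ to $\theta(u)$, and the remaining generators to $1$. Then $\theta(r)=\theta([a_1,u])$ is a non-trivial element of the central free abelian group $\gamma_d(\Lambda)$.

Let $N$ be the kernel of the induced map $G_\ell\to\Lambda/\gamma_d(\Lambda)$. Composing $\theta|_M$ with a linear functional gives $h\in\HHH^1(M)^F$ with $h(r)=1$, so $\nu(\ov r)>0$. The group $E$ is nilpotent of class $d$. The images of $u^{-1}b_1$ and $b_2,\dots,b_\ell$ are central in it, so $\ov r=\ov{[a_1,u]}\in\gamma_d(E)$. The proof of Theorem~\ref{thm:general}(2) now shows that the pair $(G_\ell,N)$ is non-equivalent with exponent $d$.

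\subsection{What is not determined}
Theorem~\ref{thm:rate} gives the order of the largest ratio $\scl_{G,G'}/\scl_G$ in a ball, but not its leading constant. For the uniform measure on balls we prove Theorem~\ref{thm:ball}, but not a limit law. We also do not treat random words in $G_\psi$ itself when $G_\psi/N_\psi$ has exponential growth.

\begin{thebibliography}{KKMM}
\bibitem[AL]{AL} G. N. Arzhantseva and I. G. Lysenok, \emph{Growth tightness for word hyperbolic groups}, Math. Z. \textbf{241} (2002).
\bibitem[Bav]{Bav} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. \textbf{37} (1991).
\bibitem[Ca1]{Cal} D. Calegari, \emph{scl}, MSJ Memoirs 20, Mathematical Society of Japan, 2009.
\bibitem[Ca2]{Faces} D. Calegari, \emph{Faces of the scl norm ball}, Geom. Topol. \textbf{13} (2009).
\bibitem[CM]{CM} D. Calegari and J. Maher, \emph{Statistics and compression of scl}, Ergodic Theory Dynam. Systems \textbf{35} (2015); arXiv:1008.4952.
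\bibitem[CR]{CR} P. Cr\'epel and A. Raugi, \emph{Th\'eor\`eme central limite sur les groupes nilpotents}, Ann. Inst. H. Poincar\'e Sect. B \textbf{14} (1978).
\bibitem[DO]{DO} D. Dela Cruz and H. Oberhauser, \emph{The singular values of L\'evy's area matrix}, arXiv:2606.08928.
\bibitem[Gav]{Gav} B. Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. \textbf{139} (1977).
\bibitem[GMM]{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. \textbf{211} (2018).
\bibitem[Gui]{Gui} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973).
\bibitem[HC]{HC} Harish-Chandra, \emph{Differential operators on a semisimple Lie algebra}, Amer. J. Math. \textbf{79} (1957).
\bibitem[HS]{HS} W. Hebisch and L. Saloff-Coste, \emph{Gaussian estimates for Markov chains and random walks on groups}, Ann. Probab. \textbf{21} (1993).
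\bibitem[KK]{KK} M. Kawasaki and M. Kimura, \emph{$\hat G$-invariant quasimorphisms and symplectic geometry of surfaces}, arXiv:1911.10855.
\bibitem[KKMM]{KKMM} M. Kawasaki, M. Kimura, T. Matsushita and M. Mimura, \emph{Bavard's duality theorem for mixed commutator length}, Enseign. Math. \textbf{68} (2022).
\bibitem[K1]{K1} M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura, \emph{The space of non-extendable quasimorphisms}, arXiv:2107.08571.
\bibitem[K2]{K2} \bysame, \emph{Coarse group theoretic study on stable mixed commutator length}, arXiv:2306.08618.
\bibitem[K3]{K3} \bysame, \emph{Coarse geometry of stable mixed commutator length I: duality and functional analysis on chains}, arXiv:2605.19843.
\bibitem[K4]{K4} \bysame, \emph{Coarse geometry of stable mixed commutator length II: coarse kernels for nilpotent quotients}, arXiv:2611.16600.
\bibitem[MMM]{MMM} S. Maruyama, T. Matsushita and M. Mimura, \emph{Invariant quasimorphisms for groups acting on the circle and non-equivalence of SCL}, arXiv:2203.09221.
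\bibitem[Mon]{Mon} N. Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.
\bibitem[Pau]{Pau} D. Paulin, \emph{Concentration inequalities for Markov chains by Marton couplings and spectral methods}, Electron. J. Probab. \textbf{20} (2015), no. 79.
\bibitem[VSC]{VSC} N. Th. Varopoulos, L. Saloff-Coste and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge Tracts in Math. 100, Cambridge University Press, 1992.
\end{thebibliography}

\end{document}
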